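# The quantum mean-field expansion to all orders, uniformly and smoothly in the Planck constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pezzotti and Pulvirenti proved that each coefficient in the semiclassical expansion of the $N$-body Wigner marginals converges, as a distribution, to the corresponding Hartree coefficient. They left the control of the remainder open. For smooth bounded potentials we prove that the marginals have a complete expansion in $1/N$ in the space $C^\infty([0,1]_\hbar;\mathcal S)$, for all times. This controls the remainder uniformly in $N$. It also gives the optimal rate $1/N$ and correlations of size $N^{1-j}$ in trace norm, uniformly in $\hbar$. In weak norms the $1/N$ expansion holds for arbitrary factorized data. For Lipschitz forces we improve the known $\hbar$-uniform rate from a power of $\log N$ to $N^{-1/2+o(1)}$.

## 1. Introduction

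### 1.1 Setting

Let $d\ge1$, $\hbar\in(0,1]$ and $p=-\mathrm i\hbar\nabla$. Let $\phi$ be a real, even, bounded function on $\mathbb R^d$. A *state* is a nonnegative operator of trace one. Given a state $\rho_0$ on $L^2(\mathbb R^d)$, put
$$H_N=\sum_{i=1}^N\frac{p_i^2}2+\frac1N\sum_{i<l}\phi(x_i-x_l),\qquad F_N(t)=e^{-\mathrm itH_N/\hbar}\rho_0^{\otimes N}e^{\mathrm itH_N/\hbar}.$$
Let $F_{N,j}$ be the $j$-particle marginal. The correlations $G_{N,j}$ are defined by $F_{N,j}=\sum_\pi\bigotimes_{E\in\pi}G_{N,E}$. Here $\pi$ runs over the partitions of $\{1,\dots,j\}$, and $G_{N,E}$ is the copy of $G_{N,|E|}$ on the particles in $E$. The Hartree solution $\rho(t)$ satisfies
$$\mathrm i\hbar\,\partial_t\rho=[p^2/2+V_\rho,\rho],\qquad \rho(0)=\rho_0,\qquad V_u(x)=\int\phi(x-x')u(x',x')\,dx'.$$

The Wigner function of an $n$-particle operator is
$$W[G](x,v)=(2\pi)^{-dn}\int e^{-\mathrm iy\cdot v}\,G(x+\tfrac\hbar2y,\,x-\tfrac\hbar2y)\,dy.$$
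Write $W^\hbar_{N,j}=W[F_{N,j}]$, $f^\hbar=W[\rho]$ and $f_0^\hbar=W[\rho_0]$. We use the Schwartz seminorms $\sigma_r(w)=\max_{|\alpha|\le r}\sup_z\langle z\rangle^r|\partial^\alpha w(z)|$.

Phase-space derivatives of operators are the commuting derivations $\partial_xA=\frac{\mathrm i}\hbar[p,A]$ and $\partial_vA=\frac1{\mathrm i\hbar}[x,A]$, one for each coordinate of each particle. With $\|\cdot\|$ the operator norm, set
$$\|A\|_m=\sum_{|\alpha|\le m}\|\partial^\alpha A\|,\qquad \|G\|_{-m}=\sup_{\|A\|_m\le1}|\operatorname{tr}AG|.$$
The trace norm is written $\|\cdot\|_{\rm tr}$.

Finally, let $h=\sum_{q\ge0}\Delta_qh$ be a radial Littlewood–Paley decomposition, and let $\beta_s(h)=\sum_q2^{qs}\|\Delta_qh\|_\infty$ be the $B^s_{\infty,1}$ norm. For integers $s\ge 0$ we have $\beta_s(h)\le C\|h\|_{C_b^{s+1}}$ and $\beta_s(\partial^\gamma h)\le C\beta_{s+|\gamma|}(h)$.

### 1.2 Previous results

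Pezzotti and Pulvirenti [PP] take $d=3$ and a smooth radial $\phi$ with bounded derivatives of every order (we include order zero). Their datum is the mixture of coherent states $f_0^\hbar=e^{\hbar\Delta/4}g$, where $g\in\mathcal S$ is a probability density. They prove that the coefficient $W^{(a)}_{N,j}$ of $\hbar^a$ in $W^\hbar_{N,j}$ converges to the coefficient $f_j^{(a)}$ of $\hbar^a$ in $(f^\hbar)^{\otimes j}$, against smooth test functions and without a rate. They state that they cannot control the remainder.

The best $\hbar$-uniform results that I know of are the following.

* Golse and Paul [GP] treat arbitrary $\rho_0$, assuming $\int\langle\xi\rangle^{d+6}|\hat\phi|<\infty$. They bound $W^\hbar_{N,1}-f^\hbar$ by $O(N^{-1/2})$ in the dual of $C_b^{d+5}$, with a constant doubly exponential in time.
* Golse, Paul and Pulvirenti [GPP] obtain the rate $1/N$ for analytic potentials and data, on a short time interval.
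* For Lipschitz forces and Toeplitz data, [GPP] obtains the rate $(\log\log N)^{-1/2}$ for the bounded-Lipschitz distance between Husimi functions, building on [GMP]. Guo, Liang and Wang [GLW] improve this to $(\log N)^{-1/4}$ under further assumptions on the data.

Expansions in $1/N$ and correlation estimates are known at fixed $\hbar$, with constants of the form $e^{Ct/\hbar}$ [PPS, PaP]. For classical particles, Duerinckx [D] proved $G_{N,j}=O(N^{1-j})$ in negative Sobolev norms. Singular potentials are treated in [CLS], for fermions and in regimes linking $\hbar$ to $N$. They are not considered here.

### 1.3 New results

All estimates hold for every $t\ge0$ and $N\ge j$. Constants never depend on $t$, $N$ or $\hbar$ unless this is stated.

**Theorem 1.** *Let $\phi\in C_b^\infty$. Let $\rho_0=\rho_0^\hbar$ be states such that $\hbar\mapsto f_0^\hbar$ belongs to $C^\infty([0,1];\mathcal S)$. Then $W^\hbar_{N,j}(t)$ extends to an element of $C^\infty([0,1];\mathcal S)$. There are $w^\hbar_{j,k}(t)$ in the same space, independent of $N$, with $w^\hbar_{j,0}=(f^\hbar)^{\otimes j}$, such that*
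$$R_K^\hbar:=W^\hbar_{N,j}-\sum_{k<K}N^{-k}w^\hbar_{j,k}$$
*satisfies, for all $j\ge1$ and $K,a,r\ge0$,*
$$\sup_{0\le\hbar\le1}\sigma_r\big(\partial_\hbar^aR_K^\hbar(t)\big)\le Ce^{Ct}N^{-K}.\tag{1.1}$$

The data of [PP] satisfy the hypothesis. In particular,
$$\sigma_r\big(W^{(a)}_{N,j}-f_j^{(a)}\big)\le\frac{Ce^{Ct}}N,\qquad \sigma_r\Big(W^\hbar_{N,j}-\sum_{b<a}\hbar^bW^{(b)}_{N,j}\Big)\le Ce^{Ct}\hbar^a,\tag{1.2}$$
$$\|F_{N,j}-\rho^{\otimes j}\|_{\rm tr}\le\frac{Ce^{Ct}}N,\qquad\|G_{N,j}\|_{\rm tr}\le\frac{Ce^{Ct}}{N^{j-1}}.\tag{1.3}$$
The first estimate in (1.2) strengthens the theorem of [PP] to the Schwartz topology, with a rate that is optimal in general (§6). The second is the remainder estimate left open there.

**Theorem 2.** *Let $\phi\in C_b^\infty$.*

*(a) For every state $\rho_0$ there are trace-class operators $F_j^k(t)$, independent of $N$, with $F_j^0=\rho^{\otimes j}$, such that*
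$$\Big\|F_{N,j}-\sum_{k<K}N^{-k}F_j^k\Big\|_{-m}\le Ce^{Ct}N^{-K},\qquad\|G_{N,j}\|_{-m}\le Ce^{Ct}N^{1-j}.$$
*Here $m$ and $C$ depend only on $d,\phi,j,K$.*

*(b) Let $f_0^\hbar=e^{\hbar\Delta/4}g$, where $g$ is any probability measure with all moments finite, and put $w^\hbar_{j,k}=W[F_j^k]$. For all $j,K,a$ there are $m,C$ such that the phase-space Fourier transform of $R_K^\hbar$ satisfies*
$$|\partial_\hbar^a\widehat{R_K^\hbar}(t,\zeta)|\le Ce^{Ct}\langle\zeta\rangle^mN^{-K}.$$

For a Dirac mass $g$, part (b) covers pure bosonic states, which are excluded in [PP, Remark 6.1].

**Theorem 3.** *The following hold for every state $\rho_0$, with $C$ depending only on $d$ and $\phi$.*

*(a) If $\beta_3(\phi)<\infty$, for instance if $\phi\in C_b^4$, then*
$$\|F_{N,j}-\rho^{\otimes j}\|_{-2}\le Ce^{Ct}\,j/N.$$

*(b) If $\phi\in W^{2,\infty}$ and $N\ge2$, then*
$$\|F_{N,j}-\rho^{\otimes j}\|_{-1}\le C\sqrt{j/N}\;e^{C(1+t)\sqrt{\log N}}.$$

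By the Calderón–Vaillancourt theorem in the form [B], the Weyl quantization $A$ of a symbol $a$ obeys $\|A\|_2\le C\|a\|_{C_b^{d+4}}$. Thus (a) improves the rate, the hypothesis on $\phi$ and the time dependence in [GP].

The Toeplitz quantization obeys $\|\partial^\alpha A\|\le\|\partial^\alpha a\|_\infty$. Thus, for fixed $j$ and $t$, (b) gives the rate $N^{-1/2+o(1)}$ in the distance used in [GPP, GLW]. I do not claim that this last rate is optimal.

### 1.4 Method

We insert the truncated formal $1/N$ series into the full $N$-body equation and test the residual against an exact Heisenberg observable. Strong norms and $\hbar$-derivatives then follow by interpolation with bounds that may grow polynomially in $N$.

Several ideas come from earlier work.

* The sensitivity estimate of §3 is a quantum counterpart of [PP, Propositions 5.1–5.2] and of the estimates in [D].
* The use of a dual solution and its centered components is inspired by [BDJ].
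* The formal series is Bogolyubov's; see [PaP, D].
* Propagation of commutator bounds in trace norm appears in [BPS].
* Interpolation to strong norms is suggested in [D] for classical particles.
* The $\sqrt{\log N}$ rescaling is adapted from [LP].

## 2. Commutator bounds

Write $T_XA=[X,A]/(\mathrm i\hbar)$, and set
$$T_{il}=T_{\phi(x_i-x_l)},\qquad P_i=T_{p_i^2/2},\qquad P=\sum_iP_i,\qquad\mathcal L=P+\frac1N\sum_{i<l}T_{il}.$$
Then $\partial_tF_N=\mathcal LF_N$ and $\operatorname{tr}(A\,T_XG)=-\operatorname{tr}((T_XA)G)$. For a function $h$ of the positions,
$$[\partial_v,P]=-\partial_x,\quad[\partial_x,P]=0,\quad[\partial_x,T_h]=T_{\partial_xh},\quad[\partial_v,T_h]=0.\tag{2.1}$$

Evolution equations are understood in Duhamel form, with weak-$*$ integrals for observables. For fixed $\hbar$ and $N$, the interaction is bounded in each norm to which we apply Grönwall's lemma, and the free flow acts linearly on $x,p,\partial_x,\partial_v$. The Dyson series therefore shows that these norms are locally bounded in time. Only their size needs to be estimated.

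Let $X$ be $x_i$ or $x_i-x_l$, and let $Y_\nu=\hbar^{-1}[X_\nu,\cdot\,]$ for $1\le\nu\le d$. Thus $Y=\mathrm i\partial_{v_i}$ or $Y=\mathrm i(\partial_{v_i}-\partial_{v_l})$. Let $M_\mu$ multiply the kernel of an operator by $\mu(X,X')$, where $X$ and $X'$ are computed from the left and right arguments of the kernel.

Part (b) of the next lemma is a known operator-Lipschitz estimate (see [NP]). We include a proof.

**Lemma 1.** *In operator norm and in trace norm, with $C=C(d)$:*

*(a) $\|M_\mu A\|\le C\|\mu\|_{C_b^{d+1}}\|(1+\hbar^2Y^2)^dA\|$ for $\mu\in C_b^\infty(\mathbb R^{2d})$.*

*(b) $\|T_{h(X)}A\|\le C\beta_1(h)\sum_\nu\|Y_\nu A\|$.*

*Proof.* Say that $\mu$ has size at most $c$ if
$$\mu(X,X')=\int a_\omega(X)a'_\omega(X')\,d\omega\quad\text{with}\quad\int\|a_\omega\|_\infty\|a'_\omega\|_\infty\,d\omega\le c.$$
In that case the map $M_\mu:A\mapsto\int a_\omega(X)Aa'_\omega(X)\,d\omega$ is bounded by $c$ in both norms. Size is invariant under dilations.

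(a) Put $u=X-X'$. Fourier transformation in $u$ gives
$$\mu(X,X')\langle u\rangle^{-2d}=\int c(X',\xi)e^{\mathrm i\xi\cdot(X-X')}d\xi,\qquad|c(X',\xi)|\le C\|\mu\|_{C_b^{d+1}}\langle\xi\rangle^{-d-1}.$$
So this function has size at most $C\|\mu\|_{C_b^{d+1}}$. Multiplication of the kernel by $\langle u\rangle^{2d}$ is the operator $(1+\hbar^2Y^2)^d$.

(b) First let $\hat h$ be supported in $\{|\xi|\le2\}$. Take $\chi\in C_c^\infty$ equal to $1$ near $0$. Then $h(X)-h(X')=\sum_\nu u_\nu\mu_\nu$, where
$$\mu_\nu=\chi(u)\int_0^1\partial_\nu h(X'+\theta u)\,d\theta+\kappa_\nu(u)\big(h(X)-h(X')\big),\qquad\kappa_\nu(u)=(1-\chi(u))\frac{u_\nu}{|u|^2}.$$
The first term has size at most $C\|h\|_\infty$, by the proof of (a) and Bernstein's inequality. For the second, $\kappa_\nu=\sum_{q\ge0}2^{-q}\kappa_\nu^0(2^{-q}\cdot)$ with $\kappa^0_\nu=(\chi(u/2)-\chi(u))u_\nu/|u|^2\in C_c^\infty$. Hence $\hat\kappa_\nu\in L^1$, and the second term also has size at most $C\|h\|_\infty$.

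Since $T_{h(X)}=-\mathrm i\sum_\nu M_{\mu_\nu}Y_\nu$, dilation gives (b) for $\Delta_qh$ with constant $C2^q\|\Delta_qh\|_\infty$. Sum over $q$. ∎

For $\phi\in C_b^\infty$ we shall use
$$\|G\otimes G'\|_{-m-m'}\le\|G\|_{-m}\|G'\|_{-m'},\quad\|\operatorname{tr}_iG\|_{-m}\le\|G\|_{-m},\quad\|T_{il}G\|_{-m-1}\le C\|G\|_{-m}.\tag{2.2}$$
The first inequality follows by testing one factor at a time. The second is immediate. The third follows by duality from (2.1) and Lemma 1(b).

## 3. Sensitivity of Heisenberg observables

For $\lambda\in[0,1]^N$ put
$$\mathcal L_\lambda=P+\frac1N\sum_{i<l}\lambda_i\lambda_lT_{il}.$$
Thus $\lambda=\mathbf 1$ gives the true dynamics, and $\lambda_i=0$ decouples particle $i$.

Let $\mathcal D$ be the set of all the derivations $\partial_{x_i^\nu},\partial_{v_i^\nu},\partial_{\lambda_i}$. For an operator-valued function $B(\lambda)$ define
$$|B|_m=\sum_{D_1,\dots,D_m\in\mathcal D}\sup_\lambda\|D_1\cdots D_mB(\lambda)\|,\qquad|B|_{\le m}=\sum_{r\le m}|B|_r.$$
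The sums run over all particles.

For an observable $A$ of the first $j$ particles let $A_t(\lambda)=e^{-t\mathcal L_\lambda}(A\otimes1)$.

**Lemma 2.** *If $\phi\in C_b^\infty$, then, with $C$ independent of $j$,*
$$|A_t|_{\le m}\le Ce^{Ct}\|A\|_m.\tag{3.1}$$
*Also, for any $B(\lambda)$ acting on $N$ particles,*
$$\frac1N\sum_{i<l\le N}|T_{il}B|_{\le m}+\sum_{i\le N}|T_{i,N+1}(B\otimes1)|_{\le m}\le C|B|_{\le m+1}.\tag{3.2}$$
*If only $\beta_3(\phi)<\infty$, then, with $\beta_s=\beta_s(\phi)$ and $C=C(d)$,*
$$|A_t|_1\le e^{C(1+\beta_2)t}\|A\|_1,\qquad|A_t|_2\le Ce^{C(1+\beta_2)t}\big(\|A\|_2+\beta_3\|A\|_1\big).\tag{3.3}$$

*Proof.* Let $\Phi$ be $\phi(x_i-x_l)$ or $\lambda_i\lambda_l\phi(x_i-x_l)$. By the Leibniz rule,
$$D_1\cdots D_mT_\Phi B=\sum_{E\subset\{1,\dots,m\}}T_{D_E\Phi}\,D_{E^c}B,\qquad D_E=\prod_{a\in E}D_a.$$
Fix $E$ with $|E|=q$. The function $D_E\Phi$ vanishes unless every derivation in $D_E$ belongs to particle $i$ or $l$. This leaves at most $(4d+2)^q$ choices. By Lemma 1(b), the contribution of $E$, summed over $D_1,\dots,D_m$, is at most
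$$C\beta_{q+1}\sum_\nu\big(|\partial_{v_i^\nu}B|_{m-q}+|\partial_{v_l^\nu}B|_{m-q}\big).$$
Moreover $\sum_{i,\nu}|\partial_{v_i^\nu}B|_{m-q}\le|B|_{m-q+1}$, and $\partial_{v_{N+1}}(B\otimes1)=0$. This proves (3.2).

The commutator $[D_1\cdots D_m,\mathcal L_\lambda]$ contains only the terms with $q\ge1$, together with the kinetic terms. By (2.1), the kinetic terms contribute at most $m|B|_m$. Since $e^{-t\mathcal L_\lambda}$ is an isometry, Duhamel's formula gives
$$|A_t|_m\le|A_0|_m+C\int_0^t\Big(|A_s|_m+\sum_{q=1}^m\beta_{q+1}|A_s|_{m-q+1}\Big)ds,\qquad C=C(d,m).$$
We have $|A_0|_m\le m!\,\|A\|_m$. Grönwall's lemma gives (3.1) and (3.3). ∎

Say that $B(\lambda)$ *decouples outside $I$* if, for each $i\notin I$, it acts as the identity on particle $i$ whenever $\lambda_i=0$. Then $A_t$ decouples outside $\{1,\dots,j\}$, and $T_{il}A_t$ decouples outside $\{1,\dots,j,i,l\}$.

Call a trace-class operator $e$ *centered* if $\operatorname{tr}_ie=0$ for each of its particles $i$.

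**Lemma 3.** *Let $B$ decouple outside $I$. Let $\rho$ be a state, and let $e$ be a symmetric centered $s$-particle operator. Then*
$$\sum_{|S|=s}\big|\operatorname{tr}\big(B(\mathbf1)\,e_S\otimes\rho^{\otimes S^c}\big)\big|\le2^{|I|}\|e\|_{-m}|B|_{\le m+s}.$$

*Proof.* Put $S'=S\setminus I$ and $u(\lambda)=\operatorname{tr}(B(\lambda)\,e_S\otimes\rho^{\otimes S^c})$. Since $e$ is centered, $u$ vanishes if $\lambda_i=0$ for some $i\in S'$. Write $\partial_{\lambda_{S'}}=\prod_{i\in S'}\partial_{\lambda_i}$. Integrating in these variables gives
$$|u(\mathbf1)|\le\sup_\lambda|\partial_{\lambda_{S'}}u|\le\|e\|_{-m}\sum_{|\alpha|\le m}\sup_\lambda\|\partial^\alpha\partial_{\lambda_{S'}}B\|.$$
Here we used that partial expectation in a state contracts the operator norm. Each $S'$ arises from at most $2^{|I|}$ sets $S$. Distinct pairs $(\alpha,S')$ give distinct terms of $|B|_{\le m+s}$. ∎

## 4. Proof of Theorem 2(a)

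In §§4–6 we assume $\phi\in C_b^\infty$.

### 4.1 The linearized flow

Let $*$ be an extra particle label, and let $G_{i\to*}$ be $G$ with particle $i$ renamed $*$. Define
$$L_iG=P_iG+T_{U(t,x_i)}G+\operatorname{tr}_*T_{i*}\big(\rho(t)_i\otimes G_{i\to*}\big).$$
Unless stated otherwise $U=V_{\rho(t)}$, so that $L_i$ is the linearized Hartree operator on particle $i$. In §5 we also need $U(t)$ to be the convolution of $\phi$ with another $L^1$-continuous curve of probability densities. Let $\mathcal U_n(t,s)$ be the flow of $\sum_{i\le n}L_i$ on trace-class operators.

**Lemma 4.** *For any such $U$, any $m\ge1$ and $0\le s\le t$,*
$$\|\mathcal U_n(t,s)G\|_{-nm}\le Ce^{C(t-s)}\|G\|_{-m},\qquad C=C(d,\phi,n,m).$$

*Proof.* The dual equation is
$$\partial_sA=\sum_i(P_i+T_{U(x_i)}+\Lambda_i)A,$$
where $\Lambda_iA$ is $\operatorname{tr}_i(\rho_i\,T_{i*}(A\otimes1_*))$ with $*$ renamed $i$.

Let $\|A\|_{(m)}$ be the sum of $\|\partial^\alpha A\|$ over the multi-indices of order at most $m$ in each particle separately. When we differentiate $\Lambda_iA$, derivatives in particle $*$ fall only on $\phi$, and derivatives in the other $n-1$ particles fall only on $A$. Lemma 1(b) adds a single derivative $\partial_{v_i}$. Hence $\|\Lambda_iA\|_{(m)}\le C\|A\|_{(m)}$.

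By (2.1) and Lemma 1(b), commuting $\partial^\alpha$ with $P_i+T_{U(x_i)}$ does not increase the order in any particle. Duhamel's formula and Grönwall's lemma therefore give $\|A(s)\|_{(m)}\le e^{C(t-s)}\|A(t)\|_{(m)}$. Finally, $\|A\|_m\le\|A\|_{(m)}\le\|A\|_{nm}$. ∎

### 4.2 The formal series

We construct formal series of symmetric operators
$$G_n=\sum_{k\ge n-1}\varepsilon^kG_n^k,\qquad G_1^0=\rho,$$
in which all other coefficients vanish at $t=0$. For a finite set $J$ of labels put
$$F_J=\sum_{\pi\vdash J}\bigotimes_{E\in\pi}G_E=\sum_{k\ge0}\varepsilon^kF_J^k.$$
Let $\Gamma_{il}(J)$ be the same sum restricted to partitions in which every block meets $\{i,l\}$. Use the same notation for other lists of labels, and write $J*=J\cup\{*\}$. We impose
$$(\partial_t-P)G_J=\varepsilon\sum_{i<l}T_{il}\Gamma_{il}(J)+\sum_i\operatorname{tr}_*T_{i*}\Gamma_{i*}(J*)-\varepsilon\sum_{i,l}\operatorname{tr}_*T_{i*}\Gamma_{il*}(J*).\tag{4.1}$$
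The indices run over $J$, and $l=i$ is allowed in the last sum.

**Solvability.** Let $n=|J|$. A partition of $s$ points into $b$ blocks contributes only at orders at least $s-b$. So the right side of (4.1) has no term of order below $n-1$. For $n=1$, order zero is the Hartree equation.

At order $k\ge\max(1,n-1)$, the first and third sums involve only coefficients of lower order. In the second sum,
$$\Gamma_{i*}(J*)=G_{J*}+\sum_{E:\ i\in E\subset J}G_E\otimes G_{(J\setminus E)*}.$$
In these products a factor of order $k$ can only be paired with $G_1^0=\rho$. This gives exactly the two interaction terms of $L_i$. Hence
$$\partial_tG_n^k=\sum_iL_iG_n^k+\Sigma_n^k.\tag{4.2}$$
The source $\Sigma_n^k$ is built by tensor products, partial traces and the maps $T_{il}$ from $G_{n+1}^k$ and coefficients of order below $k$.

We solve (4.2) by induction on $k$ and, for fixed $k$, by descending induction on $n$ from $k+1$. Symmetry follows from uniqueness. By Lemma 4 and (2.2), for some $m=m(k)$,
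$$\|G_n^k(t)\|_{-m}\le Ce^{Ct},\tag{4.3}$$
uniformly in $\rho_0$.

**Centering.** We show by the same induction that $G_n^k$ is centered for $k\ge1$. Fix $o\in J$, put $J'=J\setminus\{o\}$, and apply $\operatorname{tr}_o$ to the order-$k$ part of (4.1).

Terms with $i=o$ in the last two sums vanish, because $\operatorname{tr}_{o,*}T_{o*}=0$.

If $o$ is not among the subscripts of $\Gamma$, its block has at least two elements. The term then vanishes by induction, unless that block carries $G_n^k$ itself. The surviving terms of this kind are the interaction terms of $L_i\operatorname{tr}_oG_J^k$, for $i\in J'$.

There remain the pairs $\{i,o\}$ in the first sum and the terms with $l=o\ne i$ in the third. The former give
$$\varepsilon\sum_{i\in J'}\operatorname{tr}_*T_{i*}\Gamma_{i*}(J'*).$$
In the latter, only partitions with the singleton $\{o\}$ carrying $\rho$ survive. They give the same expression with the opposite sign.

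Thus $\operatorname{tr}_oG_J^k$ solves $\partial_tu=\sum_{i\in J'}L_iu$ with zero data, and so vanishes.

Centering has two consequences. First, $\operatorname{tr}_nF_n^k=F_{n-1}^k$. Second, for $K\ge1$,
$$F_n^K=\sum_{\substack{S\subset\{1,\dots,n\}\\1\le|S|\le2K}}e^K_S\otimes\rho^{\otimes S^c},\qquad\|e_s^K(t)\|_{-m}\le Ce^{Ct},\tag{4.4}$$
where $e_s^K$ is symmetric, centered and independent of $n$, and $m=m(K)$. To see this, let $S$ be the union of the blocks carrying a coefficient of positive order. A block of order $k\ge1$ has at most $k+1\le2k$ elements. The bound follows from (4.3) and (2.2).

**The hierarchy.** Sorting partitions by the union $E$ of the blocks that meet $\{i,l\}$ gives
$$F_J=\sum_{E\ni i,l}\Gamma_{il}(E)\otimes F_{J\setminus E},$$
and likewise for the other lists of labels. Also
$$(\partial_t-P)F_J=\sum_{\emptyset\ne E\subset J}\big((\partial_t-P)G_E\big)\otimes F_{J\setminus E}.$$
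Inserting (4.1), we obtain the BBGKY hierarchy as an identity of formal series, for every $n\ge1$:
$$(\partial_t-P)F_n=\varepsilon\,\mathsf T_nF_n+(1-n\varepsilon)\,\mathsf C_nF_{n+1}.\tag{4.5}$$
Here $\mathsf T_n=\sum_{i<l\le n}T_{il}$ and $\mathsf C_n=\sum_{i\le n}\operatorname{tr}_{n+1}T_{i,n+1}$.

### 4.3 The residual

The expansion is trivial for $K=0$, so let $K\ge1$. Put $\tilde F=\sum_{k=0}^KN^{-k}F_N^k$. Then $\tilde F(0)=\rho_0^{\otimes N}$, and the $j$-particle marginal of $\tilde F$ is $\sum_{k\le K}N^{-k}F_j^k$.

Take the coefficient of $\varepsilon^k$ in (4.5) with $n=N$, multiply by $N^{-k}$, and sum over $k\le K$. The terms containing $\mathsf C_N$ telescope, and we get
$$(\partial_t-\mathcal L)\tilde F=N^{-K}\mathcal R,\qquad\mathcal R=\mathsf C_NF_{N+1}^K-\frac1N\mathsf T_NF_N^K.$$
For a $j$-particle observable $A$, Duhamel's formula gives
$$\operatorname{tr}A\Big(\sum_{k\le K}N^{-k}F_j^k(t)-F_{N,j}(t)\Big)=N^{-K}\int_0^t\operatorname{tr}\big(A_{t-s}(\mathbf1)\,\mathcal R(s)\big)\,ds.$$

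Move each $T_{il}$, including those with $l=N+1$, onto $A_{t-s}$. Each resulting observable decouples outside a set of at most $j+2$ particles. Apply (4.4) and Lemma 3 to each of them, and then use (3.2) and (3.1):
$$\big|\operatorname{tr}\big(A_{t-s}(\mathbf1)\mathcal R(s)\big)\big|\le Ce^{Cs}|A_{t-s}|_{\le m+2K+1}\le Ce^{Ct}\|A\|_{m+2K+1}.$$
By (4.4), the term $N^{-K}F_j^K$ can be absorbed into the error. This proves the expansion.

By Möbius inversion, $G_{N,j}$ is a fixed tensor polynomial in $F_{N,1},\dots,F_{N,j}$. The same polynomial in the formal series $F_n$ gives $G_j$, which starts at order $j-1$. Inserting the expansion with $K=j$ and using (2.2), we obtain
$$G_{N,j}=N^{1-j}G_j^{j-1}+O(e^{Ct}N^{-j})\tag{4.6}$$
in some norm $\|\cdot\|_{-m}$. ∎

## 5. Regularity in phase space and in $\hbar$

### 5.1 Weighted trace norms

A *letter* is one of the following maps, for one coordinate of one particle: left multiplication by $x$, left multiplication by $p$, $\partial_x$, or $\partial_v$. Let
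$$\mathsf n_r(G)=\max\{\|wG\|_{\rm tr}:\ w\text{ is a word of at most }r\text{ letters}\}.$$

On Wigner functions the letters act as $x+\frac{\mathrm i\hbar}2\partial_v$, $v-\frac{\mathrm i\hbar}2\partial_x$, $\partial_x$ and $\partial_v$. With $Z=(x,p)$ we have $\widehat{W[G]}(\zeta)=\operatorname{tr}(e^{-\mathrm i\zeta\cdot Z}G)$. For $n$ particles,
$$\|\widehat{W[G]}\|_\infty\le\|G\|_{\rm tr}\le C_n\sum_{|\alpha|\le2dn+1}\hbar^{|\alpha|/2}\|\partial^\alpha W[G]\|_{L^1}.\tag{5.1}$$
The second inequality is the standard trace-class criterion for Weyl operators [DS, Chapter 9], rescaled by $\sqrt\hbar$. So, for a fixed number of particles, the families of seminorms $\mathsf n_r(G)$ and $\sigma_r(W[G])$ are equivalent, uniformly in $\hbar\in(0,1]$.

**Lemma 5.** *With constants independent of the number of particles:*

*(a) $\mathsf n_r(T_{h(X)}G)\le C\|h\|_{C_b^{r+2}}\,\mathsf n_{r+1}(G)$.*

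*(b) Between times $s\le t$, the flows of $\mathcal L$ and of the one-particle generator $P+T_{U(t)}$ increase $\mathsf n_r$ by a factor at most $e^{C(t-s)}$.*

*Proof.* An iterated commutator of $q$ letters with $T_h$ is either zero, or $\pm T_{\partial^\gamma h}$, or left multiplication by $c\,\partial^\gamma h$, where $|\gamma|=q$ and $|c|\le1$.

Commute a word $w$ of length at most $r$ through $T_h$. By Lemma 1(b), a term in which $q$ letters have been used in commutators has trace norm at most $C\|h\|_{C_b^{q+2}}\mathsf n_{r-q+1}(G)$. This proves (a).

The commutator $[w,T_h]$ contains only terms with $q\ge1$. Moreover, $[w,T_{il}]=0$ unless $w$ contains a letter of particle $i$ or $l$, which happens for at most $rN$ pairs. The commutator of a letter with $P$ is zero or, up to sign, a letter. Therefore $\|[w,\mathcal L]G\|_{\rm tr}\le C\mathsf n_r(G)$, and the same holds for $P+T_U$. Both flows preserve the trace norm, so Duhamel's formula and Grönwall's lemma give (b). ∎

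### 5.2 Derivatives in $\hbar$

For a family $G=G^\hbar$, let $G^{[a]}$ be the operator whose Wigner function at the given $\hbar$ is $\partial_\hbar^a(W[G^\hbar])$. On Wigner functions, tensor products, partial traces and $P=-v\cdot\nabla_x$ do not depend on $\hbar$.

On $G(x+\frac\hbar2y,x-\frac\hbar2y)$, the map $T_{il}$ is multiplication by
$$-\mathrm i\int_{-1/2}^{1/2}y_{il}\cdot\nabla\phi(x_{il}+\theta\hbar y_{il})\,d\theta,\qquad x_{il}=x_i-x_l,\quad y_{il}=y_i-y_l.\tag{5.2}$$
So, on Wigner functions, $T_{il}$ is a smooth family of continuous maps of $\mathcal S$, for $\hbar\in[0,1]$.

Let $T_{il}^{[b]}$ be its $b$-th derivative in $\hbar$, read again as a map on operators. We have $x_{il}+\theta\hbar y_{il}=(\frac12+\theta)X+(\frac12-\theta)X'$, and multiplication by $y_{il}$ is $Y$. Hence
$$T_{il}^{[b]}=\sum_{|\gamma|=b+1}M_{\mu_\gamma}Y^\gamma,$$
with $\mu_\gamma\in C_b^\infty(\mathbb R^{2d})$ independent of $\hbar$. The commutator of a letter with $M_\mu$ is zero or is obtained by differentiating $\mu$, possibly with a factor $\hbar$. Lemma 1(a), applied to $G$ or to the test observable, gives
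$$\mathsf n_r(T_{il}^{[b]}G)\le C\,\mathsf n_{r+b+1+2d}(G),\qquad\|T_{il}^{[b]}G\|_{-m-b-1-2d}\le C\|G\|_{-m}.\tag{5.3}$$
The constants do not depend on the number of particles.

Let $\mathcal I\subset(0,1]$ be an interval. Write $u\in\mathcal M^a$ if, for each $b\le a$, the derivative $\partial_\hbar^bu^\hbar(t)$ exists in $\mathcal S$, is continuous on $\mathcal I\times[0,\infty)$, and satisfies $\sigma_r(\partial_\hbar^bu^\hbar(t))\le C_re^{C_rt}$ for all $r$. These classes are stable under tensor products, integration over a particle, and the maps $T_{il}$.

**Lemma 6.** *Suppose that $f_0^\hbar$ is smooth on $\mathcal I$, with each $\hbar$-derivative bounded in $\mathcal S$. Then every $W[G_n^k]$ belongs to $\mathcal M^a$ for all $a$. So does $W[F_N]$ for each fixed $N$, with constants that may depend on $N$.*

*Proof.* **Step 1: the linearized flow on $\mathcal S$.** Lemma 5(b) gives $\mathsf n_r(\rho(t))\le Ce^{Ct}$. Let $u(t)=\mathcal U_1(t,s)u(s)$, with any $U$ allowed in Lemma 4. Then
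$$\partial_tu=(P+T_U)u+T_{V_u}\rho.$$
By Lemma 4,
$$\|\partial^\gamma V_{u(t)}\|_\infty\le C\|u(t)\|_{-1}\le Ce^{Ct}\|u(s)\|_{\rm tr}.$$
Lemma 5 and Duhamel's formula now give $\mathsf n_r(u(t))\le Ce^{Ct}\mathsf n_r(u(s))$.

For the rest of this proof we work with Wigner functions. For each $r$ there is $r'$ such that
$$\sigma_r(\mathcal U_n(t,s)u)\le Ce^{Ct}\sigma_{r'}(u).\tag{5.4}$$
We have just proved this for $n=1$. For general $n$, note that $\mathcal U_n=\mathcal U_1^{\otimes n}$, and expand $u$ in products of Hermite functions. The coefficients decay rapidly, while each seminorm of the Hermite functions grows polynomially. This gives (5.4).

**Step 2: linear equations.** Let $\partial_tu=L^\hbar u+\Sigma$, with $L^\hbar=\sum_iL_i$. We claim that $u\in\mathcal M^a$ whenever $f$, $\Sigma$ and $u(0)$ belong to $\mathcal M^a$.

The bounds on $u$ itself follow from (5.4). The difference $u^\hbar-u^{\hbar'}$ solves the equation with generator $L^\hbar$ and source
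$$\Sigma^\hbar-\Sigma^{\hbar'}+(L^\hbar-L^{\hbar'})u^{\hbar'}.$$
By (5.4), $u$ is continuous in $\hbar$, locally uniformly in $t$. This proves the case $a=0$.

For $a\ge1$, divide by $\hbar-\hbar'$ in Duhamel's formula and let $\hbar'\to\hbar$. We find that $\partial_\hbar u$ exists and solves the same equation with source $\partial_\hbar\Sigma+(\partial_\hbar L^\hbar)u$. Induction on $a$ proves the claim.

The same argument, with Lemma 5(b) in place of (5.4), treats $W[F_N]$ for fixed $N$.

**Step 3: the Hartree equation.** Write it as $\partial_tf=Pf+Q^\hbar(f,f)$, where $Q^\hbar(u,u')=\operatorname{tr}_2T_{12}(u\otimes u')$. The difference $\delta=f^\hbar-f^{\hbar'}$ solves
$$\partial_t\delta=P\delta+Q^\hbar(\delta,f^{\hbar'})+Q^\hbar(f^\hbar,\delta)+(Q^\hbar-Q^{\hbar'})(f^{\hbar'},f^{\hbar'}).$$
The linear part is the one in Step 1, with $U=\phi*\int f^{\hbar'}dv$. Hence $\sigma_r(\delta)\le Ce^{Ct}|\hbar-\hbar'|$, and $f\in\mathcal M^0$.

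The linear part also equals $L^\hbar\delta-Q^\hbar(\delta,\delta)$. Dividing by $\hbar-\hbar'$ and passing to the limit, we see that $\partial_\hbar f$ exists and solves the linearized equation with source $(\partial_\hbar Q^\hbar)(f,f)$. By Step 2, $f\in\mathcal M^a$ implies $\partial_\hbar f\in\mathcal M^a$. So $f\in\mathcal M^a$ for all $a$.

Finally, apply Step 2 successively to the equations (4.2). ∎

**Lemma 7.** *Under the hypotheses of Theorem 1,*
$$\sigma_r(\partial_\hbar^aW^\hbar_{N,j}(t))\le Ce^{Ct}N^a.$$

*Proof.* By Lemma 6 we may differentiate the $N$-body equation:
$$(\partial_t-\mathcal L)F_N^{[a]}=\sum_{b=1}^a\binom ab\frac1N\sum_{i<l}T_{il}^{[b]}F_N^{[a-b]}.\tag{5.5}$$
The initial value $F_N^{[a]}(0)$ is a sum of $N^a$ tensor products. After a word of length at most $r$ is applied, all but at most $a+r$ factors in each product are still $\rho_0$, which has trace norm one. Hence $\mathsf n_r(F_N^{[a]}(0))\le CN^a$.

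The sum $\frac1N\sum_{i<l}$ costs at most a factor $N$. Lemma 5(b), (5.3) and induction on $a$ give $\mathsf n_r(F_N^{[a]}(t))\le Ce^{Ct}N^a$ for all $r$. Partial traces do not increase $\mathsf n_r$. We conclude by the equivalence of seminorms for $j$ particles. ∎

## 6. Proofs of Theorems 1 and 2(b)

We use the Landau–Kolmogorov inequality on a unit cube:
$$\|u\|_{C^r}\le C\|u\|_{C^0}^{1/2}\|u\|_{C^{2r}}^{1/2}.\tag{6.1}$$

**Proof of Theorem 1.** Put $w^\hbar_{j,k}=W[F_j^k]$. By Lemmas 6 and 7, with $\mathcal I=(0,1]$, all $\hbar$-derivatives of $w^\hbar_{j,k}$ and $W^\hbar_{N,j}$ are bounded in $\mathcal S$ for fixed $t$ and $N$. So both extend smoothly to $\hbar=0$. The same lemmas give, for all $a,\gamma,s$,
$$|\partial_\hbar^a\partial_\zeta^\gamma\widehat{R_K^\hbar}(\zeta)|\le Ce^{Ct}N^a\langle\zeta\rangle^{-s}.\tag{6.2}$$
Since $\|e^{-\mathrm i\zeta\cdot Z}\|_m\le C\langle\zeta\rangle^m$, Theorem 2(a) gives
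$$|\widehat{R_K^\hbar}(\zeta)|\le Ce^{Ct}N^{-K}\langle\zeta\rangle^m.\tag{6.3}$$

Apply (6.1) in the variables $(\hbar,\zeta)$, on the product of $[0,1]$ with a unit cube around $\zeta$. Taking $s=m+2r$ in (6.2), we obtain
$$|\partial_\hbar^a\partial_\zeta^\gamma\widehat{R_K^\hbar}(\zeta)|\le Ce^{Ct}N^{r-K/2}\langle\zeta\rangle^{-r}\qquad(a+|\gamma|\le r).$$
This holds for every $K$. Use it with $K'=2(K+r)$ in place of $K$, and write
$$R_K^\hbar=R_{K'}^\hbar+\sum_{K\le k<K'}N^{-k}w^\hbar_{j,k}.$$
By Lemma 6, the bound for $R_K^\hbar$ improves to $Ce^{Ct}N^{-K}\langle\zeta\rangle^{-r}$. Since $r$ is arbitrary, (1.1) follows. ∎

**Proof of (1.2) and (1.3).** Differentiate the $N$-body and Hartree Wigner equations at $\hbar=0$, using (5.2). The Taylor coefficients solve the recursive Cauchy problems that define the coefficients in [PP]. By uniqueness, they are those coefficients.

The first estimate in (1.2) is then (1.1) with $K=1$ at $\hbar=0$. The second is Taylor's formula together with (1.1) for $K=0$. By (5.1), the $1/N$ expansion holds in trace norm. Hence (4.6) also holds in trace norm, which gives (1.3). ∎

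**Optimality of the rate $1/N$.** Take $f_0^\hbar=e^{\hbar\Delta/4}g$ with $g$ the standard Gaussian, and let $V=\phi*\int g\,dv$. By (4.1), at $t=0$ and $\hbar=0$,
$$\partial_tW[G_2^1]=\sum_{(i,l)=(1,2),(2,1)}\big(\nabla\phi(x_i-x_l)-\nabla V(x_i)\big)\cdot\nabla_{v_i}(g\otimes g).$$
This vanishes identically only if $\nabla\phi$ is constant, that is, only if $\phi$ is constant. Otherwise $W[G_2^1](t)\ne0$ for small $t>0$ and small $\hbar\ge0$. By (4.6), which also holds for Wigner functions in $\mathcal S$, the two-particle error is then not $o(1/N)$.

**Proof of Theorem 2(b).** Lemma 6 applies on each interval $[\hbar_0,1]$, so all objects are smooth in $\hbar\in(0,1]$. Since $\partial_\hbar^af_0^\hbar=(\Delta/4)^af_0^\hbar$, moving the derivatives onto the observable gives $\|\rho_0^{[a]}\|_{-2a}\le C$.

Differentiate the Hartree equation and (4.2) in $\hbar$. Each derivative of positive order solves the linearized equation. Its source is built from lower derivatives of the same coefficient and from derivatives of earlier coefficients. Lemma 4, (2.2), (5.3) and induction give
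$$\|(G_n^k)^{[a]}(t)\|_{-m}\le Ce^{Ct}\quad\text{for some }m=m(k,a).$$

Next, (3.1) with $j=N$ gives $\|e^{t\mathcal L}G\|_{-m}\le Ce^{Ct}\|G\|_{-m}$. By (2.2), $\|F_N^{[a]}(0)\|_{-2a}\le CN^a$. So (5.5), (5.3) and induction give
$$\|F_N^{[a]}(t)\|_{-m}\le Ce^{Ct}N^a\quad\text{for some }m=m(a).$$

It follows that $|\partial_\hbar^b\widehat{R_K^\hbar}(\zeta)|\le Ce^{Ct}N^{2a}\langle\zeta\rangle^m$ for $b\le2a$ and a suitable $m$. Interpolate with (6.3), using (6.1) in $\hbar$ alone. This bounds the $a$-th derivative by $Ce^{Ct}N^{a-K/2}\langle\zeta\rangle^m$. Using $K'=2(K+a)$ as above finishes the proof. ∎

## 7. Proof of Theorem 3

Assume $\beta_1(\phi)<\infty$, and let $\psi$ be real and even with $\beta_3(\psi)<\infty$. We first show that, with $C=C(d)$,
$$\big|\operatorname{tr}A(F_{N,j}-\rho^{\otimes j})(t)\big|\le Ce^{C(1+\beta_2(\psi))t}\Big[\beta_1(\phi-\psi)\|A\|_1+\frac{\beta_1(\psi)}N\Big(\|A\|_2+(j+\beta_3(\psi))\|A\|_1\Big)\Big].\tag{7.1}$$

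Define $T'_{il}$, $\mathcal L'$ and $A_t(\lambda)$ using $\psi$ in place of $\phi$. Let $\varrho$ be the spatial density of $\rho$, and put
$$u=T_{\psi*\varrho}\,\rho,\qquad e=T'_{12}(\rho\otimes\rho)-u\otimes\rho-\rho\otimes u.$$
Then $e$ is centered, and a direct computation gives
$$(\partial_t-\mathcal L')F_N=\frac1N\sum_{i<l}T_{(\phi-\psi)(x_i-x_l)}F_N,$$
$$(\partial_t-\mathcal L')\rho^{\otimes N}=\sum_iT_{((\phi-\psi)*\varrho)(x_i)}\rho^{\otimes N}+\frac1N\sum_iT_{(\psi*\varrho)(x_i)}\rho^{\otimes N}-\frac1N\sum_{i<l}e_{il}\otimes\rho^{\otimes\{i,l\}^c}.$$

Pair these residuals at time $s$ with $B=A_{t-s}(\mathbf1)$. Convolution with $\varrho$ does not increase $\beta_1$. So, by Lemma 1(b), the terms not containing $e$ contribute at most
$$C\big(\beta_1(\phi-\psi)+\beta_1(\psi)/N\big)\,|A_{t-s}|_1.$$

For the remaining terms let $\Pi_iB=B-\operatorname{tr}_i(\rho_iB)\otimes1_i$. Since $e$ is centered, we may replace $B$ by $\Pi_i\Pi_lB$ in the pairing with $e_{il}$. This observable pairs to zero with any operator having a factor $\rho_i$ or $\rho_l$. Also $\partial_{v_i}\Pi_i=\partial_{v_i}$. Hence
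$$\big|\operatorname{tr}\big(B\,e_{il}\otimes\rho^{\otimes\{i,l\}^c}\big)\big|\le\|T'_{il}\Pi_i\Pi_lB\|\le C\beta_1(\psi)\sum_\nu\big(\|\Pi_l\partial_{v_i^\nu}B\|+\|\Pi_i\partial_{v_l^\nu}B\|\big).$$

For $l\le j$ we use $\|\Pi_l\partial_{v_i^\nu}B\|\le2\|\partial_{v_i^\nu}B\|$. For $l>j$, the operator $\Pi_l\partial_{v_i^\nu}A_{t-s}(\lambda)$ vanishes at $\lambda_l=0$, so
$$\|\Pi_l\partial_{v_i^\nu}B\|\le2\sup_\lambda\|\partial_{\lambda_l}\partial_{v_i^\nu}A_{t-s}\|.$$
The terms containing $e$ therefore contribute at most
$$\frac{C\beta_1(\psi)}N\big(|A_{t-s}|_2+j|A_{t-s}|_1\big).$$
Duhamel's formula and (3.3) give (7.1).

**Part (a)** is (7.1) with $\psi=\phi$.

**Part (b).** Here $\|\Delta_q\phi\|_\infty\le C4^{-q}$. Take $q_0=\lceil\frac12\log_2N\rceil$ and $\psi=\sum_{q\le q_0}\Delta_q\phi$. Then
$$\beta_1(\phi-\psi)\le CN^{-1/2},\qquad\beta_1(\psi)\le C,\qquad\beta_2(\psi)\le Cq_0,\qquad\beta_3(\psi)\le CN^{1/2}.$$

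Put $\omega=\sqrt{q_0}\ge1$. Both $F_N(t)$ and $\rho(t)$ are unchanged under the substitution
$$(\hbar,t,\phi)\mapsto(\hbar/\omega,\ \omega t,\ \phi/\omega^2).$$
The substitution multiplies $\partial_v$ by $\omega$, and so multiplies $\|A\|_m$ by at most $\omega^m$. Since (7.1) is uniform in $\hbar$, we may apply it to the rescaled system with $\psi/\omega^2$. As $\beta_2(\psi/\omega^2)\le C$, we get
$$\big|\operatorname{tr}A(F_{N,j}-\rho^{\otimes j})(t)\big|\le C\omega^2e^{C\omega t}\Big[\Big(\frac1{\sqrt N}+\frac jN\Big)\|A\|_1+\frac{\|A\|_2}N\Big].\tag{7.2}$$

Finally let $\|A\|_1\le1$. Average its phase-space translates:
$$A^\eta=\int\chi_\eta(z)\,e^{z\cdot\partial}A\,dz,$$
where $\chi_\eta$ is a product of $2dj$ copies of a standard nonnegative mollifier supported in $[-\eta,\eta]$. The maps $e^{z\cdot\partial}$ are conjugations by unitary Weyl operators. Therefore
$$\|A-A^\eta\|\le\eta,\qquad\|A^\eta\|_1\le1,\qquad\|A^\eta\|_2\le Cj/\eta.$$
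Apply (7.2) to $A^\eta$, use $\|F_{N,j}-\rho^{\otimes j}\|_{\rm tr}\le2$ for $A-A^\eta$, and choose $\eta=\sqrt{j/N}$. Since $\omega\le C\sqrt{\log N}$, this proves (b). ∎
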